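\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tw}{tw}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{flushleft}
{\Large\bfseries Layered Separators in Apex-Minor-Free Graphs\\ from the Grid Minor Theorem}

\medskip
Claude. Autonomous unpublished manuscript
\end{flushleft}

\noindent\emph{Abstract.} Layered separators and layered tree decompositions bring divide-and-conquer methods to graphs whose ordinary separators are large. Dujmovi\'c, Morin and Wood showed that a minor-closed class has layered separators of bounded width, or equivalently bounded layered treewidth, exactly when it excludes an apex graph. Their proof rests on a strengthening of the Graph Minor Structure Theorem, and they asked for one that avoids it.

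We give such a proof. It is short, it involves no surfaces, vortices or clique-sums, and its only substantial input is a rooted form of the Grid Minor Theorem. It shows that for every rooted spanning tree of an apex-minor-free graph, there is a tree decomposition in which each bag is covered by a bounded number of paths to the root.

\tableofcontents

\section{Introduction}

Many arguments about planar graphs begin by cutting the graph along a few paths of a breadth-first search tree, as in the separator theorem of Lipton and Tarjan~\cite{LT79}. The resulting separator may be large, but it has few vertices at each distance from the root. Dujmovi\'c, Morin and Wood~\cite{DMW17} determined which minor-closed classes have separators with this property, and applied the answer to queue layouts, graph drawing and nonrepetitive colouring. This paper gives a simple proof of their theorem.

We first state the results, then discuss earlier proofs, and then outline the new one.

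\subsection{Layered Treewidth}

All graphs are finite and simple. A \emph{layering} of a graph $G$ is an ordered partition $(V_0,\dots,V_t)$ of $V(G)$ in which the ends of each edge lie in the same layer or in consecutive layers. The \emph{layered treewidth} of $G$ is the least $\ell$ for which $G$ has a layering and a tree decomposition such that each bag meets each layer in at most $\ell$ vertices.

A \emph{separation} of $G$ is a pair $(P,R)$ of sets, its \emph{sides}, with $P\cup R=V(G)$ and no edge between $P\setminus R$ and $R\setminus P$. Its \emph{order} is $|P\cap R|$. It is \emph{balanced} for $S\subseteq V(G)$ if neither $P\setminus R$ nor $R\setminus P$ contains more than $\frac23|S|$ vertices of $S$. We say $G$ \emph{admits layered separations of width $\ell$} if $G$ has a layering such that every $S\subseteq V(G)$ has a balanced separation $(P,R)$ with at most $\ell$ vertices of $P\cap R$ in each layer. A graph is \emph{apex} if deleting some vertex leaves a planar graph.

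\begin{thm}[\cite{DMW17}]\label{thm:main}
For every apex graph $H$ there is an integer $\ell$ such that every $H$-minor-free graph has layered treewidth at most $\ell$ and admits layered separations of width~$\ell$.
\end{thm}

The converse is easy, and Section~\ref{sec:classes} derives the resulting characterisation. We obtain Theorem~\ref{thm:main} from a stronger statement. In a rooted tree, a \emph{root path} is the vertex set of a path with the root as one end.

\begin{thm}\label{thm:paths}
For every apex graph $H$ there is an integer $\ell$ with the following property. For every connected $H$-minor-free graph $G$ and every rooted spanning tree $T$ of $G$, there is a tree decomposition of $G$ in which each bag is contained in the union of $\ell$ root paths of~$T$.
\end{thm}

\subsection{Earlier Proofs}

The proof of Theorem~\ref{thm:main} in \cite{DMW17} treats graphs on surfaces, then vortices, then clique-sums. It concludes with a theorem of Dvo\v{r}\'ak and Thomas~\cite{DT}, which refines the Graph Minor Structure Theorem~\cite{GM16}. The final section of \cite{DMW17} observes that Theorem~\ref{thm:main} implies the Grid Minor Theorem, so some result of that strength is unavoidable, and asks for a proof that does without the structure theorem.

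We know of no earlier proof of this kind. The structure theorem now has polynomial bounds~\cite{GSW}, as does a local form of its refinement~\cite{GPW}, but these proofs are long. Separators made of root paths in apex-minor-free graphs have also been derived from the structure theorem; see Le~\cite{Le}. Short proofs are known for two related statements. Eppstein~\cite{Epp00} proved that apex-minor-free graphs of bounded radius have bounded treewidth, and this follows quickly from the Grid Minor Theorem~\cite{DH04a,HW}. Hodor, La, Micek and Rambaud~\cite{HLMR} used rooted minors to bound the layered pathwidth of graphs excluding an apex-forest; see also \cite{CHJM}.

\subsection{Sparse Cuts}

Consider a separator that is a union of $b$ root paths. It splits into a connected `trunk' and a number of `limbs' adjacent to the trunk, each part being covered by $\sqrt b$ root paths. If the limbs are highly connected through both sides of the separator, then each side supplies half of a large grid minor, and the trunk supplies an apex vertex (Section~\ref{sec:two}).

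Two extremal choices complete the argument. Given a set of terminals, call a cut along $b$ root paths sparse if it leaves more than $b^{3/2}$ terminals on each side. A sparse cut with $b$ minimum either has $b$ bounded or is highly connected through both sides. So $b$ is bounded (Section~\ref{sec:sparse}). We then choose a suitable balanced separator with as few root paths as possible, and use the ends of these paths as terminals. Minimality rules out sparse cuts with $b$ bounded, whereas a separator with many paths would yield a sparse cut (Section~\ref{sec:sep}).

Several ideas here have precedents. Taking a minimal decomposition into pieces with small boundary, and extracting highly connected sets from the failure to improve it, comes from the work of Chekuri and Chuzhoy~\cite{CC16} on the Grid Minor Theorem. Sets that are well linked on both sides of a separation are used by Kawarabayashi and Sidiropoulos~\cite{KS17}. Contracting the top of a search tree to obtain an apex vertex is the method of \cite{Epp00,DH04a,HLMR}. Other standard ingredients are credited where they occur.

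\section{Treewidth and Grid Minors}\label{sec:grid}

A \emph{tree decomposition} of a graph $J$ is a family of vertex sets, called \emph{bags}, indexed by the nodes of a tree, such that each edge has both ends in some bag and the bags containing any given vertex form a non-empty subtree. The \emph{treewidth} $\tw(J)$ is the least $t$ such that $J$ has a tree decomposition with bags of size at most $t+1$. A \emph{model} of a graph $Q$ in $J$ consists of disjoint non-empty connected \emph{branch sets}, one for each vertex of $Q$, such that the branch sets of adjacent vertices are joined by an edge. Thus $Q$ is a minor of $J$ exactly when it has a model in $J$. The $p\times p$ grid has treewidth $p$ for $p\geq2$, and every planar graph is a minor of a grid.

A \emph{weighting} of $J$ gives each vertex a non-negative weight. The following fact is standard.

\begin{lem}[Robertson and Seymour~\cite{GM2}]\label{lem:bag}
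Every tree decomposition of a weighted graph $J$ has a bag $S$ such that each component of $J-S$ has at most half of the total weight. These components can be divided into two groups, each with at most two thirds of the total weight.
\end{lem}

We use the Grid Minor Theorem in its usual form and in a rooted form.

\begin{thm}[Robertson and Seymour~\cite{GM5}]\label{thm:grid}
For each $n$ there is an integer $f(n)$ such that every graph with treewidth greater than $f(n)$ has the $n\times n$ grid as a minor.
\end{thm}

Let $J$ be a weighted graph with positive total weight. A vertex set is \emph{light} if it has less than one third of the total weight. Say $J$ is \emph{$s$-robust} if every separation of order less than $s$ has a light side. A set $Z\subseteq V(J)$ is \emph{free} if no separation of order less than $|Z|$ has a light side containing $Z$.

\begin{thm}[Marx, Seymour and Wollan~\cite{MSW}]\label{thm:rooted}
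For each $k\geq1$ there is an integer $s\geq k$ such that, if $J$ is $s$-robust and $Z$ is a free set of $k$ vertices, then $J$ contains a model of the $k\times k$ grid in which every branch set of the first column meets $Z$.
\end{thm}

The main theorem of \cite{MSW} states this for an arbitrary tangle of order at least $s$. Theorem~\ref{thm:rooted} is the case of the tangle formed by the separations $(P,R)$ of order less than $s$ with $P$ light. (This is a tangle because three light sets cannot cover $V(J)$.) The proof in \cite{MSW} is an induction of a few pages from the tangle form of Theorem~\ref{thm:grid}.

Fix an apex graph $H$. Choose $n$ such that $H$ is a minor of the $n\times n$ grid plus one vertex adjacent to all others. Let
\[
w:=f(2n)+1,\qquad p:=2w,\qquad k:=p^4 .
\]
Let $s$ be given by Theorem~\ref{thm:rooted} for this $k$, and let
\[
c:=400s^2,\qquad m:=c^2 .
\]
We prove Theorems~\ref{thm:main} and~\ref{thm:paths} with $\ell=3m+1$. The exclusion of $H$ is used only through the next lemma.

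\begin{lem}\label{lem:apex}
Let $U$ be a non-empty connected vertex set in an $H$-minor-free graph $G$. Suppose that $Q$ has a model in $G-U$ such that each edge of $Q$ has an end whose branch set has a neighbour in $U$. Then $\tw(Q)<w$.
\end{lem}

\begin{proof}
Otherwise $Q$ contains a model of the $2n\times2n$ grid. Merging $2\times2$ blocks gives a model of the $n\times n$ grid in $Q$ in which each branch set contains both ends of an edge of $Q$. In the corresponding model in $G-U$, each branch set has a neighbour in $U$. Adding $U$ as a further branch set shows that $H$ is a minor of $G$, a contradiction.
\end{proof}

\section{Grids from Two Sides}\label{sec:two}

Theorem~\ref{thm:rooted} places prescribed vertices only on the boundary of a grid, while Lemma~\ref{lem:apex} needs them throughout. This section bridges the gap using two robust graphs. They play the roles of the two pages in the usual book embedding of a grid~\cite{CLR87}.

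\begin{lem}\label{lem:two}
Let $J_1$ and $J_2$ be graphs with $V(J_1)\cap V(J_2)=L$. Suppose that both are $s$-robust for a common weighting that is zero outside $L$. Then some graph $Q$ with $\tw(Q)\geq w$ has a model in $J_1\cup J_2$ in which every branch set meets $L$.
\end{lem}

\begin{proof}
We first find a set of $k$ vertices of $L$ that is free in both graphs, by the standard uncrossing argument for tangles~\cite{GM10}. The empty set is free. Suppose that $Z\subseteq L$ is free in both graphs and $j:=|Z|<k$. For $i\in\{1,2\}$, choose a separation $(P_i,R_i)$ of $J_i$ of order at most $j$ such that $P_i$ is light and contains $Z$, with $P_i$ maximal. (By robustness, $(Z,V(J_i))$ is a candidate.) Two light sets do not cover $L$, so there is a vertex $z\in L\setminus(P_1\cup P_2)$.

Suppose that $Z\cup\{z\}$ is not free in $J_i$. Then it lies in a light side $P$ of a separation $(P,R)$ of order at most $j$. The orders of $(P\cap P_i,R\cup R_i)$ and $(P\cup P_i,R\cap R_i)$ sum to at most $2j$. The first has order at least $j$, since $Z$ is free. So the second has order at most $j$. As $P$ and $P_i$ are light, $R\cap R_i$ is not, and so $P\cup P_i$ is light by robustness. This contradicts the maximality of $P_i$. Hence $Z\cup\{z\}$ is free in both graphs, and we may continue until $|Z|=k$.

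Theorem~\ref{thm:rooted} now gives a grid model in each $J_i$, and the first column of each model orders $Z$. Since $k=p^4$, the Erd\H{o}s--Szekeres Theorem~\cite{ES35} provides $z_1,\dots,z_{p^2}\in Z$ that occur in this order in both first columns, possibly after turning one grid upside down. Merge consecutive rows and discard surplus columns. Then each $J_i$ contains a model of the grid $\Gamma$ with $p^2$ rows and $p$ columns, with $z_v$ in the branch set of the vertex $(v,1)$ in row $v$ and column $1$.

Let $F$ be the $p\times p$ grid. Number its vertices $1,\dots,p^2$ row by row, reversing direction in each new row. Then $F$ consists of the path $1,2,\dots,p^2$ and the \emph{chords}
\[
\{ap+1-j,\;ap+j\}\qquad(1\leq a<p,\ \ 2\leq j\leq p).
\]
Let $F_1$ consist of the path and the chords with $a$ odd, and let $F_2$ consist of the path and the chords with $a$ even. Each $F_i$ has a subdivision in $\Gamma$ with $v$ placed at $(v,1)$, as follows. The path uses the first column. The chord above runs along row $ap+1-j$ to column $j$, down to row $ap+j$, and back to column $1$. Routes with the same $a$ are nested, and routes with distinct $a$ of the same parity use disjoint sets of rows, so the routes are disjoint. Hence $F_i$ has a model $(D^i_v:v\in V(F))$ in $J_i$ with $z_v\in D^i_v$ for each $v$.

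The two models may overlap, but only in $L$. Partition each $D_v^i$ into connected \emph{pieces}, each containing exactly one vertex of $L$. For each $x\in L$ that lies in a piece, let $E_x$ be the union of the one or two pieces containing $x$. The sets $E_x$ are connected and pairwise disjoint. Let $Q$ be the graph on these vertices $x$ in which $x$ and $y$ are adjacent if $J_1\cup J_2$ has an edge between $E_x$ and $E_y$. So $Q$ has a model of the required kind.

Let $D_v:=L\cap(D^1_v\cup D^2_v)$. This set is connected in $Q$, since $D_v^1$ and $D_v^2$ are connected and share $z_v$. If $uv\in E(F)$, then an edge of $Q$ joins a vertex of $D_u$ to a vertex of $D_v$. Each vertex of $Q$ is in at most two of the sets $D_v$. Thus replacing each bag $S$ of a tree decomposition of $Q$ by $\{v:D_v\cap S\neq\emptyset\}$ gives a tree decomposition of $F$ with bags at most twice as large. Therefore $2(\tw(Q)+1)\geq p+1=2w+1$, and $\tw(Q)\geq w$.
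\end{proof}

\section{Root Paths and Sparse Cuts}\label{sec:sparse}

In this section and the next, $G$ is a connected $H$-minor-free graph and $T$ is a rooted spanning tree of $G$. Ancestors and descendants refer to $T$, and each vertex is its own ancestor and descendant.

The \emph{closure} $\overline S$ of a vertex set $S$ is the set of ancestors of vertices of $S$. A set $B$ is \emph{closed} if $\overline B=B$. Its \emph{leaves} are the vertices of $B$ with no child in $B$, and $\lambda(B)$ denotes their number. A closed set is the union of the root paths ending at its leaves. Clearly $\lambda(\overline S)\leq|S|$, and $\lambda(B\cup B')\leq\lambda(B)+\lambda(B')$ for closed $B$ and $B'$. We repeatedly use the following observation.
\begin{equation}\label{eq:down}
\begin{minipage}{0.85\textwidth}
If $B$ is closed and $v\notin B$, then every descendant of $v$ lies in the component of $G-B$ that contains $v$.
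\end{minipage}
\end{equation}

Let $B$ be closed with $b:=\lambda(B)\geq2$. The \emph{trunk} $B_0$ of $B$ is the set of vertices that are ancestors of more than $\sqrt b$ leaves of $B$. It is closed, contains the root, and contains no leaf of $B$. Distinct leaves of $B_0$ have no common descendant, so $\lambda(B_0)\leq\sqrt b$. The \emph{limbs} of $B$ are the vertex sets of the components of $T[B\setminus B_0]$. Each limb has a neighbour in $B_0$ and contains at most $\sqrt b$ leaves of $B$. The root paths ending at these leaves cover the limb and stay within the limb and the trunk.

A \emph{cut} is a partition $(X,B,Y)$ of $V(G)$, with empty parts allowed, such that $B$ is closed and no edge joins $X$ to $Y$. Its \emph{sides} are $X$ and $Y$, and its \emph{order} is $\lambda(B)$. By \eqref{eq:down}, the sets $X\cup B$ and $Y\cup B$ are closed.

Let $A$ be a set of vertices, none an ancestor of another, and write $a(S):=|A\cap S|$. Each root path meets $A$ at most once, so $a(B)\leq\lambda(B)$ for closed $B$. A cut $(X,B,Y)$ of order $b$ is \emph{sparse} (for $A$) if $a(X)>b^{3/2}$ and $a(Y)>b^{3/2}$.

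\begin{lem}\label{lem:sparse}
If there is a sparse cut for $A$, then there is one of order at most $c$.
\end{lem}

\begin{proof}
Let $(X,B,Y)$ be a sparse cut of minimum order $b$, and suppose that $b>c$. Then $s\sqrt b\leq b/20$. Let $B_0$ be the trunk of $B$. Obtain $J$ from $G-B_0$ by contracting each limb to a vertex, and let $L$ be the set of these vertices. Weight each limb by the number of leaves of $B$ that it contains, and give the other vertices weight zero. The total weight is $b$.

If $J[X\cup L]$ and $J[Y\cup L]$ are both $s$-robust, then Lemma~\ref{lem:two} contradicts Lemma~\ref{lem:apex}, since each limb has a neighbour in $B_0$. So by symmetry, $J[X\cup L]$ has a separation $(P_1,P_2)$ of order less than $s$ with no light side. Let $\omega_i$ be the weight of $P_i\setminus P_{3-i}$. Then $\omega_i\leq\frac23b$ and $\omega_1+\omega_2\leq b$.

Let $K$ be the closure of the union of $B_0$, the limbs in $P_1\cap P_2$, and $X\cap P_1\cap P_2$. Then $K\subseteq X\cup B$, and
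\[
\lambda(K)\leq\sqrt b+(s-1)\sqrt b\leq b/20 .
\]
For $i\in\{1,2\}$, let $B_i$ be the union of $K$ and the limbs in $P_i\setminus P_{3-i}$, and let $X_i:=(X\cap P_i)\setminus K$. The set $B_i$ is closed, and $b_i:=\lambda(B_i)\leq\omega_i+b/20$. Hence
\[
b_i\leq0.72\,b\qquad\text{and}\qquad b_1+b_2\leq1.1\,b .
\]

Since $X_i\subseteq P_i\setminus P_{3-i}$, each neighbour of $X_i$ in $G$ lies in $B_0$, in a limb belonging to $P_i$, or in $X\cap P_i$. All of these are contained in $X_i\cup B_i$. So $X_i$ is one side of a cut with middle part $B_i$, whose other side contains $Y$. This cut has order $b_i<b$ and is therefore not sparse. As $a(Y)>b^{3/2}\geq b_i^{3/2}$, it follows that $a(X_i)\leq b_i^{3/2}$. Finally, $X\subseteq X_1\cup X_2\cup K$, and so
\[
b^{3/2}<a(X)\leq b_1^{3/2}+b_2^{3/2}+\lambda(K)\leq\sqrt{0.72\,b}\cdot1.1\,b+b/20<0.99\,b^{3/2},
\]
a contradiction.
\end{proof}

\section{Separators and Tree Decompositions}\label{sec:sep}

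We now construct balanced separators from a bounded number of root paths.

\begin{lem}\label{lem:balanced}
For every $W\subseteq V(G)$ there is a closed set $U$ with $\lambda(U)\leq m$ such that each component of $G-U$ contains at most $\frac12|W|$ vertices of $W$.
\end{lem}

\begin{proof}
Call a set \emph{small} if it is a side of a cut of order at most $c$ and contains at most $\frac12|W|$ vertices of $W$. Call a closed set $U$ \emph{admissible} if each component of $G-U$ is contained in a small set. For example, $V(G)$ is admissible. Choose an admissible set $U$ with $M:=\lambda(U)$ minimum. It suffices to show that $M\leq m$, so suppose that $M>m=c^2$. Let $A$ be the set of leaves of $U$, and define $a(\cdot)$ and sparse cuts with respect to $A$.

We claim that
\begin{equation}\label{eq:small}
a(X)\leq\lambda(B)\quad\text{for every cut $(X,B,Y)$ with $X$ small.}
\end{equation}
Let $U':=B\cup(U\cap Y)$. By \eqref{eq:down}, each vertex of $U\cap Y$ has a descendant in $A\cap Y$, and each ancestor of a vertex of $A\cap Y$ is in $U'$. So $U'=B\cup\overline{A\cap Y}$ is closed and $\lambda(U')\leq\lambda(B)+a(Y)$. Each component of $G-U'$ lies in $X$ or in a component of $G-U$, so $U'$ is admissible. Therefore $a(X)+a(Y)\leq M\leq\lambda(B)+a(Y)$, which proves \eqref{eq:small}.

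Every cut of order at most $c$ has a small side, and so is not sparse by \eqref{eq:small}. By Lemma~\ref{lem:sparse}, there is no sparse cut at all. We reach a contradiction by constructing one.

Let $U_0$ be the trunk of $U$. Obtain $Q$ from $G-U_0$ by contracting each limb of $U$ and each component of $G-U$ to a vertex. Every edge of $Q$ has a limb as an end, so $\tw(Q)<w$ by Lemma~\ref{lem:apex}. Weight each vertex of $Q$ by the number of vertices of $A$ that it contains. By Lemma~\ref{lem:bag}, there is a set $S$ of at most $w$ vertices of $Q$ such that each component of $Q-S$ has weight at most $M/2$.

For each component $C$ of $G-U$ that belongs to $S$, choose a cut $(X_C,B_C,Y_C)$ of order at most $c$ such that $X_C$ is small and contains $C$. Let $B$ be the union of $U_0$, the limbs in $S$, and these sets $B_C$. Then $B$ is closed. Since $c\leq\sqrt M$, we have $b:=\lambda(B)\leq2w\sqrt M$. Since $M^{1/4}>20s\geq320w^4$,
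\[
a(B)\leq b\leq b^{3/2}\leq(2w)^{3/2}M^{3/4}<M/100 .
\]

Let $D$ be a component of $G-B$. If $D$ meets one of the components $C\in S$, then $D\subseteq X_C$, and $a(D)\leq c\leq M/2$ by \eqref{eq:small}. Otherwise the image of $D$ in $Q$ lies in one component of $Q-S$, and again $a(D)\leq M/2$. Form a set $X$ by adding components of $G-B$ one at a time, stopping as soon as $a(X)\geq M/4$. Then $a(X)<3M/4$, so the union $Y$ of the remaining components has $a(Y)>M/4-M/100$. Both $a(X)$ and $a(Y)$ exceed $b^{3/2}$. Thus $(X,B,Y)$ is sparse, which is the desired contradiction.
\end{proof}

It remains to run the standard recursion that turns separators into a tree decomposition (see~\cite{Reed97}), counting root paths in place of vertices. Let $N(C)$ denote the set of vertices outside $C$ with a neighbour in $C$.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
We prove the following by induction on $|C|$. If $C$ is a component of $G-S$, where $S$ is closed and $\lambda(S)\leq2m$, then $G[C\cup N(C)]$ has a tree decomposition in which each bag is covered by $3m+1$ root paths and some bag contains $N(C)$. The theorem is the case $S=\emptyset$.

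Let $W$ consist of the leaves of $S$ and one vertex of $C$, so $|W|\leq2m+1$. Let $U$ be given by Lemma~\ref{lem:balanced}, and let $B:=U\cup\overline W$. Then $\lambda(B)\leq3m+1$ and $N(C)\subseteq B$.

Consider a component $C'$ of $G[C]-B$. Then $|C'|<|C|$ and $N(C')\subseteq B$. Let $D$ be the component of $G-U$ containing $C'$, and let $S':=U\cup\overline{W\cap D}\subseteq B$. Since $|W\cap D|\leq m$, we have $\lambda(S')\leq2m$. A vertex of $N(C')\setminus U$ lies in $D$ and has a descendant in $W$. That descendant is in $D$ by \eqref{eq:down}. So $N(C')\subseteq S'$, which means that $C'$ is a component of $G-S'$, and induction applies to $C'$.

Create a bag $B\cap(C\cup N(C))$. For each $C'$, join it to a bag containing $N(C')$ in the tree decomposition for $C'$. This gives the required tree decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:paths} to each component of the graph, with a breadth-first search tree, and join the resulting tree decompositions arbitrarily. Let $V_i$ be the set of vertices at distance $i$ from the root of their component. This is a layering, and each root path meets each layer at most once. So each bag has at most $\ell$ vertices in each layer. By Lemma~\ref{lem:bag}, every vertex set has a balanced separation $(P,R)$ in which $P\cap R$ is a bag.
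\end{proof}

\section{Minor-Closed Classes}\label{sec:classes}

A class of graphs has \emph{bounded local treewidth} if, for some function $g$, every ball of radius $r$ in a graph of the class induces a subgraph with treewidth at most $g(r)$. If $g$ can be taken to be linear, the class has \emph{linear local treewidth}. We now recover the characterisation in~\cite{DMW17}, which includes the equivalence of (4) and (5) due to Eppstein~\cite{Epp00} and the equivalence of (3) and (4) due to Demaine and Hajiaghayi~\cite{DH04b}.

\begin{thm}\label{thm:equiv}
For a minor-closed class $\mathcal G$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\mathcal G$ has bounded layered treewidth,
\item the graphs in $\mathcal G$ admit layered separations of bounded width,
\item $\mathcal G$ has linear local treewidth,
\item $\mathcal G$ has bounded local treewidth,
\item some apex graph is not in $\mathcal G$.
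\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} shows that (5) implies (1), and Lemma~\ref{lem:bag} shows that (1) implies~(2).

Assume (2), with width $\ell$. A ball of radius $r$ meets at most $2r+1$ layers. So in the subgraph it induces, every vertex set has a balanced separation of order at most $t:=(2r+1)\ell$. Any graph with this property has treewidth at most $4t$~\cite[Fact~2.7]{Reed97}. This gives (3), and hence~(4).

Finally, grids with one added vertex adjacent to all others are apex graphs with radius~$1$ and unbounded treewidth. So (4) implies (5).
\end{proof}

The list in \cite{DMW17} has a sixth condition: for some $q$, every graph in $\mathcal G$ is obtained by clique-sums from strongly $q$-almost-embeddable graphs. That (5) implies this condition is precisely the structure theorem of Dvo\v{r}\'ak and Thomas~\cite{DT}, which we neither use nor reprove. For completeness, we show that the condition implies (5), and hence (1)--(4).

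A graph $G$ is \emph{strongly $q$-almost-embeddable} if $G-A=G_0\cup G_1\cup\dots\cup G_t$, where $|A|\leq q$ and $t\leq q$ and the following hold:
\begin{itemize}
\item $G_0$ is embedded in a surface of Euler genus at most $q$, with disjoint facial cycles $C_1,\dots,C_t$;
\item $G_1,\dots,G_t$ are disjoint, and $V(G_0)\cap V(G_i)=V(C_i)$;
\item for $i\geq1$, there are sets $B_x\subseteq V(G_i)$ of size at most $q+1$, for $x\in V(C_i)$, such that $x\in B_x$, each edge of $G_i$ lies in some $B_x$, and $\{x:v\in B_x\}$ is non-empty and connected in $C_i$ for each $v\in V(G_i)$;
\item no vertex of $A$ has a neighbour in $V(G_0)\setminus V(C_1\cup\dots\cup C_t)$.
\end{itemize}

As in the last step of the proof above, it suffices to bound the treewidth of a graph that is obtained from such graphs by clique-sums and has a vertex $u$ adjacent to all others. Restore any edges deleted in the clique-sums. The resulting graph has a tree decomposition whose bags induce the summands, and its treewidth is the maximum treewidth of a summand. Each bag is contained in the nearest bag that contains $u$. So we need only consider a single strongly $q$-almost-embeddable graph $G$ containing $u$.

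Each vertex of $G_0$ then lies on some $C_i$, equals $u$, or is adjacent to $u$ in $G_0$. Add a vertex inside each face $C_i$, adjacent to all of $C_i$. The resulting embedded graph has a dominating set of size at most $q+1$, so each of its layerings has at most $3(q+1)$ non-empty layers. By Euler's formula it excludes the apex graph $K_{3,2q+3}$ as a minor. By Theorem~\ref{thm:main}, $\tw(G_0)$ is therefore bounded in terms of $q$. In an optimal tree decomposition of $G_0$, replace each $x\in V(C_i)$ by $B_x$, and add $A$ to every bag. This gives a tree decomposition of $G$ of bounded width.

\section{Reflections}

\noindent 1.~With one change of citation, the proof gives a value of $\ell$ that is polynomial in $|V(H)|$. We may take $n=O(|V(H)|)$~\cite{RST94}, and $f$ may be taken to be polynomial~\cite{CC16}. Since $\ell=O(s^4)$, only the value of $s$ in Lemma~\ref{lem:two} is at issue. Let $h(t):=3f(6144t^4)+1$. Hodor, La, Micek and Rambaud~\cite{HLMR} prove the following variant of Theorem~\ref{thm:rooted}: if a graph has a tangle of order $h(t)$ in which no small side contains the set $Z$, then it contains a model of the $t\times t$ grid whose boundary branch sets all meet $Z$.

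Take $k=s=h(h(p^4))$, and find $Z$ as in the proof of Lemma~\ref{lem:two}. Applying the variant in $J_1$ gives a set $Z'\subseteq Z$ of size $h(p^4)$ with one vertex in each branch set of the first column of a grid. The set $Z'$ is free in $J_2$, since if a separation $(P,R)$ showed otherwise, then $(P\cup Z,R)$ would show that $Z$ is not free. Applying the variant to $Z'$ in $J_2$ gives $p^4$ vertices that lie in distinct branch sets of the first column in both grids. The rest of the proof is unchanged. The resulting exponent is large. For graphs of Euler genus $g$, the bound $2g+3$ from \cite{DMW17} is far better.

\medskip
\noindent 2.~Illingworth, Scott and Wood~\cite{ISW} show by an elementary argument that every $K_t$-minor-free graph with layered treewidth $\ell$ is a subgraph of a strong product $Q\boxtimes P\boxtimes K_\ell$, where $\tw(Q)\leq t-2$ and $P$ is a path. Combined with our proof of Theorem~\ref{thm:main}, this shows that the product structure theorem for apex-minor-free graphs~\cite{DJMMUW} does not depend on the Graph Minor Structure Theorem either.

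\medskip
\noindent 3.~The results of \cite{DMW17} for arbitrary proper minor-closed classes still rely on the structure theorem. It would be interesting to know whether the sparse-cut argument extends to that setting, where one must also be allowed to delete a bounded number of vertices.

\end{document}
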